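# A Quantum Stochastic Equation with Rough Noise Has a Hamiltonian up to the Threshold of Resonant Pair Emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum system coupled linearly, through bounded operators, to a Bose field whose frequencies fill the real axis and whose spectral density grows at most as $|\omega|^{s_\pm}$ as $\omega\to\pm\infty$. Let $s_\pm\ge0$ and $s_++s_-<1$. For arbitrary noncommuting coefficients and measurable form factors, we prove that the regularized Hamiltonians, with finitely many counterterms, converge in the strong resolvent sense. In the interaction representation, the limit evolution is the unique solution of a quantum stochastic equation. The condition is sharp. For one channel with the coupling $|\omega|^{s_\pm/2}L_\pm$, $L_\pm\ne0$, a Hamiltonian exists if and only if $s_\pm<1$ and either $s_++s_-<1$ or $L_+L_-=L_-L_+$.

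**Key words:** singular perturbation, colored quantum noise, Fock space, strong resolvent limit, renormalization, rough path, open quantum system.

## §1. Introduction

The Hudson–Parthasarathy equation [1] describes an open quantum system driven by white noise. Chebotarev [2] showed, for commuting coefficients, that it is a Schrödinger equation written in the interaction representation. The Hamiltonian is a strong resolvent limit of regular Hamiltonians, and its domain is specified by a boundary condition. Noncommuting bounded coefficients were treated in [3–5].

White noise is one exactly solvable singular perturbation of a field energy that is unbounded both above and below. It is natural to ask which other singular couplings to such a field define a unitary evolution. The question covers general stationary Gaussian reservoirs, since negative frequencies also appear in the Fock representation of thermal fields and of classical noise. The white noise calculus depends on the independence of increments, while the usual theory of singular perturbations depends on semiboundedness. Neither is available here.

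Trivedi [6] constructed the evolution when the memory kernel is a Radon measure, an assumption that excludes spectral densities of power growth. For positive frequencies, singular couplings were renormalized for normal or nilpotent coefficients in [7] and for commuting coefficients in [8]. Counterterms of higher order were used for other semibounded models in [9, 10]. In classical probability, Coutin and Qian [11] constructed the canonical iterated integrals of fractional Brownian motion with Hurst index greater than $1/4$. The divergence at $1/4$ comes from terms that mix positive and negative frequencies [12, 13].

Here we find the sharp threshold for quantum noise with power growth. If the spectral density is $O(|\omega|^{s_\pm})$ at $\pm\infty$, where $s_\pm\ge0$, then the condition
$$s_++s_-<1$$
gives a self-adjoint Hamiltonian for any finite family of bounded coefficients. We assume neither small coupling nor smooth form factors. Beyond the threshold, noncommuting coefficients make the system emit pairs of quanta with nearly opposite frequencies at an infinite rate, and no regularization or counterterm removes this obstruction. Commuting coefficients admit a Hamiltonian for all $s_\pm<1$. Together, these results give a necessary and sufficient condition for one channel. We do not treat unbounded coefficients, the scattering term of [2], or logarithmic corrections at the threshold.

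Terms of low order in the Dyson series are estimated by power counting in the spirit of Weinberg [14], with attention to the signs of the frequencies. Higher terms are recovered by subdividing time, as in Lyons' extension theorem [15]. This procedure alone does not give convergence, because a product of $n$ Bose field operators can cost a factor $\sqrt{n!}$. We remove this factor by an inequality for products of Wick monomials. It is related to Gurvits' bound for permanents [16], and its proof uses the storage functions of Willems [17]. The stochastic equation is understood in the form introduced by Davie [18].

We begin with the one- and two-particle components of the resolvent, where the threshold is already visible.

## §2. The boundary condition and the emission of resonant pairs

Let $\mathcal H$ be a Hilbert space, let $X=\mathbb R\times\{1,\dots,m\}$ have points $x=(\omega,j)$, and put $\mathcal K=L_2(X)$. We work in $\mathcal H\otimes\Gamma(\mathcal K)$, where $\Gamma(\mathcal K)$ is the symmetric Fock space. Denote the vacuum by $\Omega$, the exponential vectors by $e(f)$, the number operator by $N$, and the field energy by $\widehat E=\int\omega\,a^+(x)a(x)\,dx$. Scalar products are antilinear in the first argument, and $\langle y\rangle=1+|y|$.

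A *coupling* is a function
$$V(x)=\sum_{l=1}^d v_l(x)L_l,\qquad L_l\in\mathcal B(\mathcal H),$$
with measurable scalar $v_l$. It is *regular* if all $v_l\in\mathcal K$. For regular $V$ and $S=S^*\in\mathcal B(\mathcal H)$, put
$$H(V,S)=\widehat E+S+\int\bigl(V(x)a^+(x)+V(x)^*a(x)\bigr)\,dx.\tag{2.1}$$
We use the standard properties of this operator. It is essentially self-adjoint on the finite-particle vectors in $\operatorname{dom}\widehat E$. Its Dyson series converges absolutely on $\mathcal D=\bigcap_{c>1}\operatorname{dom}c^N$, and its group preserves $\mathcal D$. For nonreal $z$, the resolvent $R(z)=(z-H)^{-1}$ preserves $\operatorname{dom}N^{1/2}$ and satisfies there the pull-through formula
$$a(x)R(z)\Phi=R(z-\omega)\bigl(a(x)\Phi+V(x)R(z)\Phi\bigr).\tag{2.2}$$

We call a self-adjoint operator $H$ a *Hamiltonian with coupling $V$* if it is the strong resolvent limit of operators $H(V_\nu,S_\nu)$, where the $V_\nu$ are regular and $V_\nu(x)\to V(x)$ almost everywhere. No other restriction is placed on $V_\nu$ or $S_\nu$.

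Let $H$ be such an operator and $\psi=R(z)(h\otimes\Omega)$. For almost all $x=(\omega,j)$ and $x'=(\omega',j')$, we have componentwise
$$a(x)\psi=R(z-\omega)V(x)\psi,\tag{2.3}$$
$$a(x')a(x)\psi=R(z-\omega-\omega')\bigl[V(x)R(z-\omega')V(x')+V(x')R(z-\omega)V(x)\bigr]\psi.\tag{2.4}$$
Indeed, for $V_\nu$ these identities follow from (2.2). Their right-hand sides converge pointwise, and every Fock component on the left converges in $L_2$.

We say that a function tends to zero *in density* if, for each $\varepsilon>0$, its modulus exceeds $\varepsilon$ only on a subset of $\{\Lambda\le|\omega|\le2\Lambda\}$ of measure $o(\Lambda)$.

**Lemma 2.1.** *For any vectors $\varphi,\psi$, the function $\omega(\varphi,R(z-\omega)\psi)+(\varphi,\psi)$ tends to zero in density.*

*Proof.* Write $(\varphi,R(z-\omega)\psi)=\int(z-\omega-E)^{-1}\mu(dE)$. For the part of $\mu$ in $[-A,A]$, the convergence holds in the ordinary sense. For the remaining part $\mu_A$, Kolmogorov's weak type inequality gives
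$$\operatorname{mes}\Bigl\{\omega:\Bigl|\int\frac{\mu_A(dE)}{z-\omega-E}\Bigr|>\frac{\varepsilon}{2\Lambda}\Bigr\}\le \frac{C\Lambda\|\mu_A\|}{\varepsilon}.$$
It remains to let $A\to\infty$. ∎

In this weak sense, (2.3) says that $a(x)\psi\sim-V(x)\psi/\omega$. For constant $V$, this is the Fourier transform of the amplitude jump found in [2]. For growing $V$, the prescribed asymptotics may fail to be square integrable.

Suppose that, for some channels $j_\pm$,
$$V(\omega,j_\pm)=v(\omega)L_\pm,\qquad |v(\omega)|^2\ge c|\omega|^{s_\pm}\quad(\pm\omega\ge1),\qquad c>0,\quad L_\pm\ne0.\tag{2.5}$$
In the next two formulas, $o(1)$ is understood in density. The scalar product of (2.3) with $h'\otimes\Omega$ equals
$$-v(\omega)\omega^{-1}\bigl((h'\otimes\Omega,L_\pm\psi)+o(1)\bigr).$$
If $s_\pm\ge1$, square integrability forces $(h'\otimes\Omega,L_\pm R(z)(h\otimes\Omega))=0$. Multiplying by $z$ and letting $z\to i\infty$, we get $L_\pm=0$, a contradiction.

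In (2.4), put $x=(\omega,j_+)$ and $x'=(E-\omega,j_-)$, and let $\omega\to+\infty$. The scalar product with $h'\otimes\Omega$ equals
$$\frac{v(\omega)v(E-\omega)}{\omega}\Bigl(\bigl(h'\otimes\Omega,\,R(z-E)[L_+,L_-]\psi\bigr)+o(1)\Bigr).$$
This function is square integrable in $\omega$ for almost every $E$. If $s_++s_-\ge1$, the squared modulus of the prefactor is at least $c'/\omega$. Hence the scalar product in parentheses vanishes for almost every $E$, and by continuity for $E=0$. Multiplying by $z^2$ and letting $z\to i\infty$, we obtain $(h',[L_+,L_-]h)=0$. This gives the necessary conditions.

**Theorem 2.1.** *If a coupling satisfying (2.5) has a Hamiltonian, then $s_+<1$, $s_-<1$, and either $s_++s_-<1$ or $[L_+,L_-]=0$.*

## §3. Counterterms and estimates of the terms of low order

In §§3–5, we fix $L_1,\dots,L_d$, a constant $M$, and exponents $s_\pm\ge0$ with $s_++s_-<1$. Let $\mathcal V$ be the class of couplings such that
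$$|v_l(x)|^2\le M\langle\omega\rangle^{s_\pm},\qquad \pm\omega>0.\tag{3.1}$$
Convergence in $\mathcal V$ means almost everywhere convergence of the $v_l$. Constants denoted by $C$ do not depend on $V\in\mathcal V$. Until §5, the coupling $V$ is regular.

Choose $\eta>0$ so that $r_\pm=s_\pm+\eta$ satisfy $r_++r_-<1$. Choose $\gamma>0$ such that $2\gamma\le1-\max r_\pm$ and $1/\gamma$ is not an integer. Set
$$p=\lfloor1/\gamma\rfloor,\qquad \theta_k^\pm=\min(r_\pm,1-2k\gamma)>0\quad(2\le 2k\le p).$$
Then $p\gamma<1<(p+1)\gamma$. The counterterm will be
$$S(V)=\sum_{2\le 2k\le p}(S_k^++S_k^-),\tag{3.2}$$
where $S_k^\pm$ is homogeneous of degree $2k$ in $V$.

A *diagram* is a row of vertices $1,\dots,q$, each of which is an emission, an absorption, or a *point*. Some emissions are paired with later absorptions by *internal lines*. Each remaining emission carries an *outgoing* line, and each remaining absorption an *incoming* line. These are the external lines.

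Every line and every point has a sign. A line carries a variable $x$ whose frequency has that sign, and a point carries an index $k$. The operator $B_j$ at vertex $j$ is $V(x)$, $V(x)^*$, or $S_k^\pm$, according to its type. The *order* of a diagram is its degree in $V$. The gap after vertex $j$ has the energy $e_j$, equal to the sum of the frequencies emitted minus the sum of those absorbed at vertices $1,\dots,j$. The initial gap has the energy $e_0=0$.

A *block* is a nonempty set of consecutive vertices that carries no external line and contains both ends of each internal line meeting it. A block is *irreducible* if it is not the union of two disjoint blocks. It is *pure* if all its lines and points have the same sign. Define
$$\Sigma_k^\pm(z)=\sum\int B_q\cdots B_1\prod_{j=1}^{q-1}(z-e_j)^{-1}\prod dx,\qquad z\notin\mathbb R_\pm=\pm[0,\infty),\tag{3.3}$$
where the sum is over the diagrams that form a single pure irreducible block of sign $\pm$ and order $2k$. One summand is $S_k^\pm$, and the others contain only points with smaller indices. We can therefore define the counterterms recursively by
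$$\Sigma_k^\pm(\mp1)=0.\tag{3.4}$$
Reversing the diagrams shows that they are self-adjoint. For example,
$$S_1^\pm=\pm\int_{\pm\omega>0}\frac{V(x)^*V(x)}{1+|\omega|}\,dx.$$

If two blocks overlap, their intersection and their nonempty differences are blocks, unless one lies inside the other. Hence two irreducible blocks are either disjoint or nested.

In a diagram of order at most $p$, contract each maximal pure irreducible block to a point. The result is *reduced*, which means that its pure blocks consist of points only. Conversely, the original diagrams are obtained, each exactly once, by substituting pure irreducible blocks for the points of reduced diagrams. Thus we may sum over reduced diagrams only, provided that a point $j$ carries the operator
$$B_j=\Sigma_k^\pm(z-e_j).\tag{3.5}$$
In the same way, $\Sigma_k^\pm-S_k^\pm$ is a sum over *skeletons*, with the rule (3.5). A skeleton is a pure irreducible block that contains a line and whose proper blocks consist of points only.

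For $E_0\in\mathbb R$, put $E_j=E_0+e_j$ and
$$w=\prod_{j=1}^{q-1}\langle E_j\rangle^{-1}\prod_{\rm internal}\langle\omega\rangle^{s}\prod_{\rm external}\langle\omega\rangle^{s/2}\prod_{{\rm points}\ j}\langle E_j\rangle^{r}.$$
Here and below, $s$ and $r$ stand for $s_\pm$ and $r_\pm$, according to the sign of the line or point.

**Lemma 3.1** (power counting).

1) *For a reduced diagram, the integral of $w\langle E_0\rangle^{-1}\langle E_q\rangle^{-1}$ over $E_0$ and the internal frequencies is the kernel of a bounded operator from $L_2$ of the incoming frequencies to $L_2$ of the outgoing ones.*

2) *For a skeleton and any $E_0\in\mathbb R$,*
$$\int w\,\min\Bigl(1,\frac{\langle E_0\rangle}{\min_{0<j<q}\langle E_j\rangle}\Bigr)\prod d\omega\le C\langle E_0\rangle^{r}.$$

*Proof.* 1) Call the frequencies and the energies $E_j$ *variables*. Split the domain of integration into regions by prescribing the *scale* $n(y)\ge0$ of each variable, where $2^{n(y)}\le\langle y\rangle<2^{n(y)+1}$. At a level $\ell=1,2,\dots$, a variable is *large* if $n(y)\ge\ell$, and *small* otherwise. We use the same words for the corresponding lines and gaps.

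Let $\mathrm{Vol}_{\rm out}$ be the supremum of the volumes of the sections of a region with the outgoing frequencies fixed, and define $\mathrm{Vol}_{\rm in}$ similarly. By the Cauchy–Schwarz inequality, the region contributes to the operator norm at most the supremum of the integrand times $(\mathrm{Vol}_{\rm out}\mathrm{Vol}_{\rm in})^{1/2}$.

Let $d_{\rm out}(\ell)$ be the dimension of the subspace on which the outgoing frequencies and all variables small at level $\ell$ vanish. Choose coordinates on a section from among the variables, in order of increasing scale. Exactly $d_{\rm out}(\ell)$ of these coordinates have scale at least $\ell$. Hence
$$\mathrm{Vol}_{\rm out}\le C\prod_\ell2^{d_{\rm out}(\ell)},$$
and likewise for $\mathrm{Vol}_{\rm in}$. The region therefore contributes at most $C\prod_\ell2^{D(\ell)}$, where $D(\ell)$ is $(d_{\rm out}+d_{\rm in})/2$ plus the sum of the exponents of the large variables in the integrand.

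Call a level *separated* if no scale lies in $[\ell-c,\ell)$, where $c$ is a large constant depending on $q$. The number of other levels is bounded, so they contribute a bounded factor. At a separated level, a signed sum of at most $4q$ small variables cannot equal a large variable, nor a nonempty sum of large frequencies of one sign.

Fix a separated level. Call a vertex *active* if an adjacent gap is large. The ends of large lines are active. Joining neighboring vertices across large gaps divides the active vertices into *runs*. A run is *open* if it adjoins a large initial or final gap. In any other run, the signed sum of the frequencies is a difference of two small energies, and the first vertex is an end of a large line. An active end of a small line will be called *idle*.

Group the runs into *clusters*, connected by large internal lines. Suppose that a cluster has $b$ internal, $\alpha$ outgoing, and $\beta$ incoming large lines, together with $P$ points, $Z$ idle vertices, and $R$ runs that are not open. It accounts for at least
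$$2b+\alpha+\beta+P+Z-R$$
large gaps.

In the computation of $d_{\rm out}$, its $b+\beta$ frequencies obey $R$ conservation laws. Since the cluster is connected, these laws are independent unless there is no open run and $\beta=0$. In that case their rank is $R-1$. The same holds for $d_{\rm in}$, with $\alpha$ in place of $\beta$. The variable $E_0$ adds a dimension only when all gaps are large, and then there is also one more large gap than we have counted. Thus $D(\ell)$ is at most the sum, over the clusters, of
$$\Delta=\kappa-Z-\sum_{\rm internal}(1-s)-\frac12\sum_{\rm external}(1-s)-\sum_{\rm points}(1-r).\tag{3.6}$$
The sums in (3.6) run over the large lines and the points of the cluster. If the cluster has an open run, then $\kappa=0$. Otherwise, $2\kappa$ is the number of zeros among $\alpha,\beta$.

We claim that $\Delta<0$. This is clear if $\kappa=0$. If $\kappa>0$, the cluster contains a large line, so the claim is also clear when $Z\ge1$. For $Z=0$, three cases remain.

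- Let $\kappa=1/2$. The external lines of the cluster all have the same direction, and the sum of their frequencies is a signed sum of small energies. Both signs must therefore occur, and $\Delta\le(s_++s_--1)/2$.
- Let $\kappa=1$, with several runs. The lines leaving the earliest run are all emitted there, and the sum of their frequencies is a difference of small energies. Again both signs occur, and $\Delta\le s_++s_--1$.
- Let $\kappa=1$, with one run. This run is a block containing a line. The diagram is reduced, so the block is not pure, and $\Delta\le r_++r_--1$.

Consequently, a region contributes at most $C2^{-\varepsilon\max n(y)}$ for some $\varepsilon>0$. These bounds are summable over the regions.

2) Now $E_0=E_q$ is fixed, and $w$ contains no denominators for the extreme gaps. The same count applies with no run regarded as open, so that $\kappa=1$ for every cluster. Put $n_0=n(E_0)$.

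At a separated level $\ell>n_0$, the preceding argument gives $\Delta<0$, except possibly when one run is the whole skeleton. In that case $\Delta\le s$. But then all inner gaps are large, and the minimum in the integrand contributes an additional $-1$ to $D(\ell)$.

At a separated level $\ell\le n_0$, vertices $1$ and $q$ belong to the same cluster. Otherwise, adding the conservation laws of the cluster of vertex $1$ would express $E_0$ through small variables. This cluster has $\Delta\le s$, since vertex $1$ is an end of a line, large or small. All other clusters have $\Delta<0$.

A region therefore contributes at most $C2^{sn_0-\varepsilon(\max n(y)-n_0)_+}$. The sum over the regions is at most $C(1+n_0)^C2^{sn_0}\le C2^{rn_0}$. ∎

**Lemma 3.2.** *Fix $\lambda_0>0$. If $2k\le p$ and $\operatorname{dist}(z,\mathbb R_\pm)\ge\lambda\ge\lambda_0$, then*
$$\|\Sigma_k^\pm(z)\|\le C(|z|/\lambda)^{r_\pm}\lambda^{\theta_k^\pm}.\tag{3.7}$$
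*Along any sequence of regular couplings converging in $\mathcal V$, the functions $\Sigma_k^\pm$ converge locally uniformly off $\mathbb R_\pm$.*

*Proof.* By symmetry, we may consider the plus sign. We use induction on $k$, for all $\lambda_0$ at once. Since $\theta_k\le r$, it suffices to take $\lambda=\operatorname{dist}(z,\mathbb R_+)$.

Consider a skeleton with $b\ge1$ lines. All its energies $e_j$ are nonnegative. Measure the frequencies in units of $\lambda$, and put $E_0=-(\operatorname{Re}z)_+/\lambda$. Then $|z-e_j|\asymp\lambda\langle E_j\rangle$. By induction, the norm of the integrand, including the measure, is bounded by
$$C\lambda^{1-\sigma}w,\qquad \sigma=b(1-s)+\sum_{\rm points}(1-\theta).$$
Since $1-r\ge2\gamma$ and $1-\theta_{k'}\ge2k'\gamma$, we have
$$\sigma\ge\eta+\max(1-r,2k\gamma)=\eta+1-\theta_k.$$

The bound on the integrand persists in the disk of radius $\rho/2$ about $z$, where
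$$\rho=\min_{0<j<q}\operatorname{dist}(z-e_j,\mathbb R_+)\ge\lambda.$$
By Cauchy's inequality, differentiation in $z$ costs a factor $C/\rho$. If $|z-e_j|\ge3|z|$, then $\operatorname{dist}(z-e_j,\mathbb R_+)=|z-e_j|$. Hence $\lambda/\rho$ is bounded by a constant times the minimum in part 2) of Lemma 3.1. That lemma gives
$$\|(\Sigma_k^+)'(z)\|\le C(|z|/\lambda)^r\lambda^{\theta_k-1-\eta}.\tag{3.8}$$

We integrate (3.8) from $z$ to $-1$ and use (3.4). If $\operatorname{Re}z>0$, first move vertically until the distance from the real axis is $|z|$. This contributes at most
$$C|z|^r\int_\lambda^\infty y^{\theta_k-1-\eta-r}\,dy\le C(|z|/\lambda)^r\lambda^{\theta_k}.$$
Then follow a circular arc to the negative axis, and follow that axis to $-1$. This contributes at most $C|z|^{\theta_k}$, which is also bounded by the right-hand side of (3.7).

The estimates provide integrable majorants independent of $V$. The assertion on convergence follows by the same induction, using dominated convergence and Vitali's theorem. ∎

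Let $H=H(V,S(V))$. For an interval $I=[\tau,t]$, arrange the Dyson series by order:
$$u(I)=e^{it\widehat E}e^{-i(t-\tau)H}e^{-i\tau\widehat E}=\sum_{n\ge0}X_n(I),\qquad X_0=1.$$
If $I''$ immediately follows $I'$, then
$$X_n(I'\cup I'')=\sum_{k=0}^nX_k(I'')X_{n-k}(I').\tag{3.9}$$

For a bounded operator $K:\mathcal H\otimes\mathcal K^{\otimes\beta}\to\mathcal H\otimes\mathcal K^{\otimes\alpha}$, denote by
$$W(K)=\int a^+(x_1)\cdots a^+(x_\alpha)K(x;x')a(x_1')\cdots a(x_\beta')\,dx\,dx'$$
the corresponding Wick monomial on finite-particle vectors.

Let $1\le n\le p$ and $|I|=\delta\le1$. By Wick's theorem, $X_n(I)$ is a sum of at most $C$ monomials, with $\alpha+\beta\le n$ and kernels
$$v_{l_1}(x_1)\cdots v_{l_\alpha}(x_\alpha)\,Q(\omega;\omega')\,\overline{v_{l_1'}(x_1')}\cdots\overline{v_{l_\beta'}(x_\beta')}.\tag{3.10}$$
Here $Q$ corresponds to a reduced diagram whose external vertices carry $L_l$ or $L_l^*$. We combine all signs of the external frequencies into one function $Q$. Laplace inversion of the time-ordered integral gives, for $I=[-\delta,0]$,
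$$Q=\frac{i}{2\pi}\int_{\operatorname{Im}z=1/\delta}dz\,e^{-iz\delta}\int B_q\cdots B_1\prod_{j=0}^q(z-e_j)^{-1}\prod_{\rm internal}dx,$$
with the rule (3.5). Translating $I$ by $\tau$ multiplies $Q$ by $e^{i\tau e_q}$.

Put $F(\omega)=\langle\delta\omega\rangle^{s_\pm/2}$ for $\pm\omega>0$. Rescale all frequencies by $\lambda=1/\delta$, and apply (3.7) and part 1) of Lemma 3.1. An internal line yields the factor $\delta^{1-s}\le\delta^{2\gamma}$, a point yields $\delta^{1-\theta_k}\le\delta^{2k\gamma}$, and an external line yields $\delta^{1/2}$. Therefore, in operator norm,
$$\|F^{\otimes\alpha}QF^{\otimes\beta}\|\le C\delta^{\,n\gamma+(\alpha+\beta)(1/2-\gamma)}.\tag{3.11}$$

The integrands have a common positive majorant that defines a bounded operator. By Lemma 3.2 and dominated convergence, the operators (3.10) converge strongly along any sequence of regular couplings converging in $\mathcal V$. Hence $X_n(I)$ and $X_n(I)^*$, for $n\le p$, converge strongly on each particle sector.

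## §4. Summation of the Dyson series in the Fock space

To control products of many monomials, we use the fact that monomials belonging to different time intervals act through almost orthogonal parts of the one-particle space. Put $\mathcal E=L_2(\mathbb R)\otimes\mathbb C^d$. Fix an interval $I_0$ of length at most one, and call the intervals obtained from it by repeated bisection *dyadic*.

**Lemma 4.1.** *There are operators $T_I:\mathcal E\to\mathcal K$ with $\sum_{I\ \rm dyadic}T_IT_I^*\le1$ such that each kernel (3.10) has the form*
$$T_I^{\otimes\alpha}K(T_I^*)^{\otimes\beta},\qquad \|K\|\le C|I|^{n\gamma}.$$

*Proof.* Choose a real $\chi\in C_0^\infty(\mathbb R)$ equal to one on $[0,1]$. For $I=[\tau,\tau+\delta]$, let $A_I$ be convolution with
$$\frac1{2\pi}\int\chi\bigl((t-\tau)/\delta\bigr)e^{i\omega t}\,dt.$$
This convolution leaves $e^{i\omega t}$ unchanged for $t\in I$. The time-ordered integrals express $Q$ as the Fourier transform of a bounded function of the external times, supported in $I^{\alpha+\beta}$. Consequently,
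$$Q=A_I^{\otimes\alpha}Q(A_I^*)^{\otimes\beta}.$$
Set
$$T_Ig=c\,\delta^{1/2-\gamma}\sum_lv_l\,A_I(g_l/F),$$
where $c>0$ will be chosen below. The factorization and the bound on $K$ follow from (3.11).

For the intervals of a grid of mesh $\delta$, we have
$$\sum_I\|F^{-1}A_If\|^2\le C\|F^{-1}f\|^2.\tag{4.1}$$
By scaling, it suffices to prove this for $\delta=1$. Periodization, Parseval's identity, and the rapid decay of $\widehat\chi$ give
$$\sum_I|A_If(\omega)|^2\le C\int\langle\omega-\omega'\rangle^{-4}|f(\omega')|^2\,d\omega'.$$
Now (4.1) follows from $F(\omega')^2\le\langle\omega-\omega'\rangle F(\omega)^2$, which holds for either sign of $\omega\omega'$.

By (3.1), $|v_l|^2\le M\delta^{-\max s_\pm}F^2$. Since $1-2\gamma-\max s_\pm\ge\eta$, inequality (4.1) yields
$$\sum_{|I|=\delta}T_IT_I^*\le Cc^2\delta^\eta.$$
Sum over the dyadic lengths and take $c$ sufficiently small. ∎

**Lemma 4.2** (products of Wick monomials). *Let $T_1,\dots,T_k:\mathcal E\to\mathcal K$ satisfy $\sum T_jT_j^*\le1$. Put*
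$$W_j=W\bigl(T_j^{\otimes\alpha_j}K_j(T_j^*)^{\otimes\beta_j}\bigr),\qquad \Lambda=\lceil\log_2k\rceil.$$
*Then, for each finite-particle vector $\Psi$,*
$$\|W_k\cdots W_1\Psi\|\le\|2^N\Psi\|\prod_{j=1}^k(2\Lambda+2)^{(\alpha_j+\beta_j)/2}\sqrt{\alpha_j!\,\beta_j!}\,\|K_j\|.$$

*Proof.* Let $\varepsilon=(2\Lambda+2)^{-1}$. Starting with $|f|_k=\|f\|$, define on $\mathcal K$
$$|f|_{j-1/2}^2=\sup_{g\in\mathcal E}\bigl(|f+T_jg|_j^2-\varepsilon^{-1}\|g\|^2\bigr),\qquad |f|_{j-1}^2=|f|_{j-1/2}^2+\varepsilon\|T_j^*f\|^2.$$
These quantities increase as the index decreases. With $f_j=f+\sum_{l\le j}T_lg_l$ and $g=(g_1,\dots,g_k)$, we have
$$|f|_0^2=\sup_g\Bigl(\|f_k\|^2+\varepsilon\sum_j\|T_j^*f_{j-1}\|^2-\varepsilon^{-1}\|g\|^2\Bigr).$$

The matrix $(T_j^*T_l)$ is a contraction. Its strictly lower triangular part has norm at most $\Lambda$, because repeated bisection of the index set writes it as a sum of $\Lambda$ direct sums of compressions. The expression under the supremum is therefore at most
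$$(\|f\|+\|g\|)^2+\varepsilon(\|f\|+\Lambda\|g\|)^2-\varepsilon^{-1}\|g\|^2\le3\|f\|^2.$$
Thus all the quantities $|f|_j$ lie between $\|f\|$ and $2\|f\|$. Taking the supremum of a quadratic form over one variable preserves homogeneity and the parallelogram identity. Hence they are Hilbert norms. Write $\mathcal K_j$ for $\mathcal K$ with the norm $|\cdot|_j$.

By construction, the following maps are contractions:
$$\mathcal K_{j-1}\to\mathcal E\oplus\mathcal K_{j-1/2},\qquad f\mapsto(\sqrt\varepsilon\,T_j^*f,\,f),$$
$$\mathcal E\oplus\mathcal K_{j-1/2}\to\mathcal K_j,\qquad(g,f)\mapsto f+\sqrt\varepsilon\,T_jg.$$
So are their second quantizations. Identify $\Gamma(\mathcal E\oplus\mathcal K)$ with $\Gamma(\mathcal E)\otimes\Gamma(\mathcal K)$, and take the components with $\beta_j$ and $\alpha_j$ particles in $\Gamma(\mathcal E)$. We find that the maps
$$e(f)\mapsto(T_j^*f)^{\otimes\beta_j}\otimes e(f),\qquad g^{\otimes\alpha_j}\otimes\Phi\mapsto a^+(T_jg)^{\alpha_j}\Phi$$
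have norms at most $\varepsilon^{-\beta_j/2}\sqrt{\beta_j!}$ and $\varepsilon^{-\alpha_j/2}\sqrt{\alpha_j!}$, respectively.

The operator $W_j:\mathcal H\otimes\Gamma(\mathcal K_{j-1})\to\mathcal H\otimes\Gamma(\mathcal K_j)$ is the composition of the first map, the operator $K_j$, symmetrization, and the second map. Multiply the resulting bounds, and note that the norm of $\Psi$ in $\mathcal H\otimes\Gamma(\mathcal K_0)$ is at most $\|2^N\Psi\|$. ∎

We now express $X_n(I_0)$ through terms of order at most $p$. At each step, split every factor $X_k(I)$ with $k>p$ by (3.9) at the midpoint of $I$, and leave the other factors unchanged. Call a product *finished* when all its factors have order at most $p$.

Give a product $\prod X_k(I)$ the weight $\prod|I|^{k\gamma}$. After $j$ steps, the total weight is $\mu_n^{(j)}|I_0|^{n\gamma}$. Here $\mu_n^{(j)}=1$ if $n\le p$ or $j=0$, and
$$\mu_n^{(j+1)}=2^{-n\gamma}\sum_{k=0}^n\mu_k^{(j)}\mu_{n-k}^{(j)},\qquad n>p.$$
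Since $2^{1-n\gamma}<1$ for $n>p$, induction on $n$ shows that $\mu_n^{(j)}\to\mu_n<\infty$, where
$$(2^{n\gamma}-2)\mu_n=\sum_{k=1}^{n-1}\mu_k\mu_{n-k},\qquad n>p.$$
The numbers $c_n=\mu_n(n!)^{\gamma/2}$ therefore satisfy
$$c_n\le\frac{n\,2^{n\gamma/2}}{2^{n\gamma}-2}\max_{0<k<n}c_kc_{n-k}.$$
The fraction is less than one for large $n$. It follows that
$$\mu_n\le C^n(n!)^{-\gamma/2}.\tag{4.2}$$

The unfinished products disappear in the limit. Indeed, each time-ordered integral in $X_k(I)$ has at least $k/p$ vertices. For a fixed regular $V$, the norm of $X_k(I)$ on a fixed sector is thus $O(|I|^{k/p})$. After $j$ steps, an unfinished product contains a factor with $|I|\le2^{-j}$. The sum of all such products is consequently $O\bigl(2^{-j(1/p-\gamma)}\mu_n^{(j)}\bigr)$ on that sector, and this tends to zero.

Hence $X_n(I_0)$ is the sum of the finished products, whose total weight is at most $\mu_n|I_0|^{n\gamma}$. Each finished product has at most $n$ nontrivial factors, which belong to distinct dyadic intervals. By Lemmas 4.1 and 4.2, its value on $\Psi$ is bounded by its weight times
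$$(C\log(n+1))^{n/2}\|2^N\Psi\|.$$
The same argument applies to the adjoints. Each finished product converges when the couplings converge, and the bounds are uniform in $V$. Combining them with (4.2), we arrive at the main estimate.

**Theorem 4.1.** *For regular $V\in\mathcal V$, $|I|\le1$, $n\ge1$, and finite-particle $\Psi$,*
$$\|X_n(I)\Psi\|+\|X_n(I)^*\Psi\|\le \frac{C^n|I|^{n\gamma}}{(n!)^{\gamma/3}}\,\|2^N\Psi\|.\tag{4.3}$$
*Along any sequence of regular couplings converging in $\mathcal V$, the vectors $X_n(I)\Psi$ and $X_n(I)^*\Psi$ converge.*

## §5. The strong resolvent limit and the stochastic equation

Let $V\in\mathcal V$ be arbitrary, let regular $V_\nu$ converge to $V$ in $\mathcal V$, and put $H_\nu=H(V_\nu,S(V_\nu))$. Theorem 4.1 permits passage to the limit in the series for $u(I)$ and $u(I)^*$. Therefore $e^{\mp itH_\nu}$ converge strongly for $0\le t\le1$, and hence for all $t$.

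The limit is a unitary group, which is strongly continuous by (4.3). Taking Laplace transforms gives strong resolvent convergence of the generators. Interlacing two approximating sequences shows that the limit $H_V$ depends only on $V$, for the fixed prescription (3.2), (3.4).

Suppose also that $\dim\mathcal H<\infty$ and that $H_\nu+B_\nu$ has a self-adjoint strong resolvent limit, where $B_\nu=B_\nu^*\in\mathcal B(\mathcal H)$. Then the $B_\nu$ are bounded. Otherwise, along a subsequence, $\|B_\nu\|\to\infty$ and $B_\nu/\|B_\nu\|\to B\ne0$. The operators $(H_\nu+B_\nu)/\|B_\nu\|$ would then converge in the strong resolvent sense both to $B$ and to zero. A convergent subsequence of the $B_\nu$ now identifies the limit, and we have the following result.

**Theorem 5.1.** *Let $V$ satisfy (3.1), where $s_\pm\ge0$ and $s_++s_-<1$. There is a self-adjoint operator $H_V$ such that*
$$H(V_\nu,S(V_\nu))\to H_V$$
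*in the strong resolvent sense for every sequence of regular couplings converging to $V$ in $\mathcal V$. If $\dim\mathcal H<\infty$, the Hamiltonians obtainable from such sequences with arbitrary counterterms are exactly the operators $H_V+H_0$, where $H_0=H_0^*\in\mathcal B(\mathcal H)$.*

We keep the notation $u(I)$ and $X_n(I)$ for the limits. The operator $X_1(I)$ is the increment of the noise multiplied by the coefficients, and $X_2(I),\dots,X_p(I)$ are its renormalized iterated integrals. These finitely many operators determine both the evolution and its generator.

Indeed, (4.3) extends to $\operatorname{dom}2^N$ and gives
$$\Bigl\|u(I)\Psi-\sum_{n=0}^pX_n(I)\Psi\Bigr\|\le C|I|^{(p+1)\gamma}\|2^N\Psi\|,\qquad(p+1)\gamma>1.\tag{5.1}$$
The operator $X_n$ changes the particle number by at most $n$. Summing (4.3) over the sectors, we obtain
$$\|c^Nu(I)\Psi\|\le C_c\|(4c)^N\Psi\|,\qquad c>1,\quad |I|\le1.$$
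Thus the group preserves $\mathcal D$, with locally uniform bounds. For $\Psi_0\in\mathcal D$, the function $\Psi(t)=u([0,t])\Psi_0$ therefore satisfies the stochastic equation
$$\Psi(t)-\Psi(\tau)=\sum_{n=1}^pX_n([\tau,t])\Psi(\tau)+o(t-\tau),\tag{5.2}$$
with the remainder uniform on bounded intervals.

Conversely, suppose that $\Psi(t)$ satisfies (5.2) and that $\|2^N\Psi(t)\|$ is locally bounded. By (5.1), the increments of $u([0,t])^*\Psi(t)$ are uniformly $o(t-\tau)$, so this function is constant.

Finally, $\mathcal D\cap\operatorname{dom}H_V$ is invariant under the group. It is dense, since it contains $\int_0^\varepsilon e^{-itH_V}\Psi\,dt$ for all $\Psi\in\mathcal D$. Hence it is a core. Inequality (5.1) also identifies the derivative of the group at zero. We collect these conclusions.

**Theorem 5.2.** *Under the assumptions of Theorem 5.1, let $\Psi_0\in\mathcal D$. Then $e^{it\widehat E}e^{-itH_V}\Psi_0$ is the only solution of (5.2) with initial value $\Psi_0$ and locally bounded $\|2^N\Psi(t)\|$. A vector $\Psi\in\mathcal D$ belongs to $\operatorname{dom}H_V$ if and only if the limit*
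$$\lim_{t\to+0}\frac it\Bigl(e^{-it\widehat E}\sum_{n=0}^pX_n([0,t])\Psi-\Psi\Bigr)$$
*exists. This limit equals $H_V\Psi$, and $H_V$ is essentially self-adjoint on these vectors.*

For white noise, one can take $p=2$. With an even regularization, $S_1^++S_1^-=0$, and we recover the limit of [2] with bounded coefficients and no scattering term.

If $V(\omega,j)=|\omega|^{s/2}L_j$, where $L_j=L_j^*$ and $0\le s<1$, the fields commute at all times. In the vacuum, they are independent fractional noises with Hurst index $(1-s)/2$. For noncommuting $L_j$, Theorems 2.1 and 5.1 give the condition $s<1/2$, which agrees with the threshold $1/4$ of [11]. For unequal exponents, either one may be arbitrarily close to $1$, provided that the other is sufficiently small.

## §6. Commuting coefficients and the existence criterion

It remains to treat the alternative $[L_+,L_-]=0$ in Theorem 2.1. Suppose that the $L_l$ commute with one another, though not necessarily with their adjoints, and that
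$$|v_l(x)|^2\le M\langle\omega\rangle^s,\qquad0\le s<1.\tag{6.1}$$
We use the shifted annihilation operators and dressed vectors of [8]. The positivity used there will be replaced by an estimate for a Volterra equation.

Let $V$ first be regular. Put $g(\omega)=1/\omega$ for $|\omega|\ge1$ and $g(\omega)=0$ otherwise, and set
$$G=gV,\qquad S=\int gV^*V\,dx,\qquad H=H(V,S),\qquad b(x)=a(x)+G(x).$$
Write $b(f)=\int\overline{f(x)}\,b(x)\,dx$. Since the values of $V$ commute,
$$[b(x),H]=\omega b(x)+(1-\omega g)V(x)+\sum_l[G(x),L_l^*]\,b(v_l).\tag{6.2}$$

Fix $h\in\mathcal H$ and a bounded, compactly supported $\varphi\in\mathcal K$. With $a^+(G)=\int G(x)a^+(x)\,dx$, put
$$\Psi_0=e^{-a^+(G)}\bigl(h\otimes e(\varphi)\bigr)\in\mathcal D.$$
Then $b(x)\Psi_0=\varphi(x)\Psi_0$. The norm of $\Psi_0$ is bounded uniformly under (6.1), because $\int\|G\|^2dx\le C$.

Let $\Psi(t)=e^{-itH}\Psi_0$ and $Y_f(t)=e^{itH}b(f)\Psi(t)$. For a scalar function $w$, write $c[w](t)=\int w(x)e^{-i\omega t}dx$. Duhamel's formula and (6.2) give
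$$\begin{aligned}Y_f(t)={}&c[\bar f\varphi](t)\Psi_0-i\sum_l\int_0^tc[\bar f(1-\omega g)v_l](t-\tau)\,e^{i\tau H}L_l\Psi(\tau)\,d\tau\\&-i\sum_{k,l}\int_0^tc[\bar fgv_k](t-\tau)\,e^{i\tau H}[L_k,L_l^*]e^{-i\tau H}\,Y_{v_l}(\tau)\,d\tau.\end{aligned}\tag{6.3}$$

Fix $T>0$ and a finite $q>1/(1-s)$. Introduce the norms
$$\|f\|_*=\|\langle\omega\rangle^{s/2-1}f\|_{L_q},\qquad\|Y\|_\lambda^2=\int_0^Te^{-2\lambda t}\|Y(t)\|^2\,dt.$$
By Plancherel's theorem and Hölder's inequality, the Volterra operator with kernel $c[w]$ has norm at most
$$\sup_{E\in\mathbb R}\int\frac{|w(x)|\,dx}{|E-\omega+i\lambda|}\le C\lambda^{-1/q}\|w\|_{L_q}.$$
The first two terms in (6.3) involve $f$ only on a fixed bounded set. Hence
$$\|Y_f\|_\lambda\le C\|f\|_*\Bigl(1+\lambda^{-1/q}\max_l\|Y_{v_l}\|_\lambda\Bigr).$$
The norms on the right are finite because $V$ is regular, and $\|v_l\|_*\le C$ by (6.1). First take $f=v_l$ and choose $\lambda$ large, independently of $V$. We then obtain, for general $f$,
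$$\|Y_f\|_{L_2(0,T)}\le C\|f\|_*.\tag{6.4}$$

Let primes refer to a second regular coupling satisfying (6.1), and put $f_l=v_l-v_l'$. Since
$$S-S'=\int\bigl(G^*(V-V')+(V-V')^*G'\bigr)\,dx,$$
the difference of the interaction terms satisfies
$$(\Psi,(H-H')\Psi')=\sum_l\bigl((b(f_l)\Psi,L_l\Psi')+(L_l\Psi,b'(f_l)\Psi')\bigr).$$
Differentiating $(\Psi(t),\Psi'(t))$ and using (6.4), we find
$$\sup_{0\le t\le T}\|\Psi(t)-\Psi'(t)\|^2\le\|\Psi_0-\Psi_0'\|^2+C\max_l\|v_l-v_l'\|_*.\tag{6.5}$$
For two members of a sequence that obeys (6.1) and converges almost everywhere, the right-hand side tends to zero by dominated convergence.

The limiting initial vectors are total. Differentiation in $\varphi$ shows that their closed span contains $e^{-a^+(G)}\Theta$ for every finite-particle $\Theta$. Moreover,
$$e^{-a^+(G)}\sum_{k=0}^n\frac{a^+(G)^k\Theta}{k!}\to\Theta,$$
because $\sum_k2^k\|a^+(G)^k\Theta\|/k!<\infty$.

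Thus (6.5) gives strong convergence of the groups, uniformly on $[0,T]$. Negative times are treated by passing to $-H$ and reflecting the frequencies. This proves the next theorem.

**Theorem 6.1.** *Let the $L_l$ commute, and let $V$ satisfy (6.1). Let $V_\nu$ be regular couplings satisfying (6.1) whose form factors converge almost everywhere to those of $V$. Then*
$$H\Bigl(V_\nu,\int gV_\nu^*V_\nu\,dx\Bigr)$$
*converges in the strong resolvent sense to a self-adjoint operator independent of the sequence.*

At bounded frequencies, square integrability of the coupling is sufficient for existence. To see this, apply Theorem 5.1 or 6.1 to the part with $|\omega|\ge1$, using approximations supported there. The resulting Hamiltonians commute with the number $N_0$ of quanta with $|\omega|<1$. The remaining interaction is bounded by $C(N_0+1)^{1/2}$ and changes $N_0$ by one. Its Dyson series therefore converges on vectors with bounded $N_0$, uniformly in $\nu$, and we may pass to the limit term by term.

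In applying Theorem 5.1, a negative exponent can be replaced by zero. Theorems 2.1, 5.1, and 6.1 now give the complete criterion for one channel.

**Theorem 6.2.** *Let $m=1$, and let $V(\omega)=v(\omega)L_\pm$ for $\pm\omega>0$, where $L_\pm$ are nonzero bounded operators. Suppose that $v$ is locally square integrable and that, for some real $s_\pm$ and positive $c,C$,*
$$c|\omega|^{s_\pm}\le|v(\omega)|^2\le C|\omega|^{s_\pm},\qquad\pm\omega\ge1.$$
*A Hamiltonian with coupling $V$ exists if and only if $s_+<1$, $s_-<1$, and*
$$s_++s_-<1\qquad\text{or}\qquad L_+L_-=L_-L_+.$$
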